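\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathcal{C}}
\newcommand{\bD}{\mathcal{D}}
\newcommand{\bK}{\mathcal{K}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\co}{\colon}
\newcommand{\sh}{\sharp}
\newcommand{\dg}{\dagger}
\newcommand{\step}{\rightsquigarrow}

\title[Extending 2-monads to Kleisli bicategories]{Extending 2-monads to Kleisli bicategories \\ without pseudoadjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

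\begin{abstract}
Fiore, Gambino, Hyland and Winskel proved that if a relative pseudomonad lifts to the algebras for a 2-monad, then the 2-monad extends to a pseudomonad on the Kleisli bicategory. We give a direct proof. The extension is written down in no-iteration form, where it has two axioms, and each axiom reduces to the defining equation of an algebra 2-cell supplied by the lifting. No lifted Kleisli bicategory, universal property or pseudoadjunction is needed.
\end{abstract}

\maketitle

\section{Introduction}

Beck's theory of distributive laws~\cite{Beck} links two ways in which monads $S$ and $T$ can be compatible: $T$ may lift to the algebras for $S$, and $S$ may extend to the Kleisli category of $T$. The passage from liftings to extensions is just as useful in dimension two, where it turns Day convolution into the substitution operation for species and operads. There $T$ is the presheaf construction, which cannot be iterated. Fiore, Gambino, Hyland and Winskel introduced relative pseudomonads to accommodate it, and proved that a lifting of a relative pseudomonad $T$ to the strict algebras or pseudoalgebras for a 2-monad $S$ yields an extension of $S$ to a pseudomonad on the Kleisli bicategory $\Kl(T)$~\cite[Theorem~6.3]{FGHW}.

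Their argument, outlined earlier by Hyland~\cite[\S3.3]{Hyland}, is the only one we know in this generality. It treats the lifting as a second relative pseudomonad, forms a second Kleisli bicategory, finds a left pseudoadjoint to the forgetful pseudofunctor between the two, and takes the induced pseudomonad. It thus rests on the universal property of free algebras among pseudoalgebras, on the assembly of universal morphisms into a coherent pseudoadjunction, and on the construction of a pseudomonad from a pseudoadjunction.

Our aim is to prove the theorem without any of these (Theorem~\ref{thm:main}). We use the no-iteration presentation of pseudomonads~\cite{MW13}, in which one gives an operator on morphisms, three families of 2-cells and two axioms. The operator sends $f \co JX \to TSY$ to $f^\sh = a\,Sf$, where $a$ is the algebra structure of $TSY$. The key observation is that the associativity 2-cell can be taken to be the structure 2-cell of a pseudomorphism, whiskered with $Sf$. The associativity axiom is then the equation saying that a certain 2-cell is an algebra 2-cell, and the unit axiom is a second such equation followed by the unit law of a pseudoalgebra. The proof takes half a page and makes no choices. The explicit formulas also let us verify that all the structure of the pseudomonad restricts to that of $S$ (Proposition~\ref{prop:extension}), a point not spelled out in~\cite{FGHW}.

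The formulas themselves have precedents. In dimension one, Marmolejo and Wood~\cite{MW10} describe distributive laws by means of extension operators, and Lobbia~\cite{Lobbia} proves Beck's theorem for relative monads. Hyland~\cite[\S3.3]{Hyland} writes down the corresponding data for the composite $TS$, without checking their coherence. Walker~\cite{Walker} builds a Kleisli extension in no-iteration form from a pseudodistributive law between ordinary pseudomonads. What we add is the reduction of the two axioms to the hypotheses on a lifting.

The proof uses two known facts, neither of which concerns liftings: $\Kl(T)$ is a bicategory~\cite{Hyland,FGHW}, and the no-iteration presentation does define a pseudomonad~\cite{MW13,LS}. We include short proofs of both, so that no result of~\cite{FGHW} is used in proving the theorem. For the second we use Mac Lane's normalization method~\cite{MacLane}, in the rewriting form found for example in~\cite{Newman,GM,FM}, which gives all the pseudomonad axioms at once.

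\subsection*{Organization of the paper}
Section~\ref{sec:background} fixes definitions. Section~\ref{sec:kleisli} proves the two known facts; a reader who accepts them needs only the definition of $\Kl(T)$ to follow the proof of the theorem, which is in Section~\ref{sec:liftings}. Section~\ref{sec:substitution} reads off the construction for symmetric monoidal categories.

\section{Background}
\label{sec:background}

Juxtaposition denotes horizontal composition and whiskering, and a dot denotes vertical composition. The constraints of a bicategory are $\alpha \co (hg)f \to h(gf)$, $\lambda \co 1f \to f$ and $\rho \co f \to f1$. By the coherence theorem~\cite{MP}, all formal diagrams of constraints commute, and we may suppress them. We drop subscripts that can be inferred.

\subsection*{2-monads and their algebras}
Let $(S,m,e)$ be a 2-monad on a 2-category $\bD$. The data of a \emph{pseudoalgebra} are an object $A$, a morphism $a \co SA \to A$ and invertible 2-cells $\bar a \co a\,Sa \to a\,m$ and $\tilde a \co 1 \to a\,e$. It is \emph{strict} if $\bar a$ and $\tilde a$ are identities, as for the free algebra $(SX,m)$. A \emph{pseudomorphism} is a morphism $p \co A \to B$ with an invertible 2-cell $\bar p \co b\,Sp \to p\,a$ such that
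\begin{align}
(\bar p\,m)\cdot(\bar b\,S^2p) &= (p\,\bar a)\cdot(\bar p\,Sa)\cdot(b\,S\bar p), \label{eq:M1}\\
(\bar p\,e)\cdot(\tilde b\,p) &= p\,\tilde a. \label{eq:M2}
\end{align}
The axioms for a pseudoalgebra say that $(a,\bar a)$ is a pseudomorphism from $(SA,m)$ to $A$ and that
\begin{equation}\label{eq:P}
(\bar a\,Se)\cdot(a\,S\tilde a) = 1_a .
\end{equation}
Condition~\eqref{eq:M2} for $a$ is often left out, as it follows from the other two~\cite[\S9]{Marmolejo}. Pseudomorphisms compose by the rule
\begin{equation}\label{eq:comp}
\overline{qp} = (q\,\bar p)\cdot(\bar q\,Sp),
\end{equation}
and a 2-cell $\gamma \co p \to q$ between pseudomorphisms $A \to B$ is an \emph{algebra 2-cell} if
\begin{equation}\label{eq:cell}
(\gamma\,a)\cdot\bar p = \bar q\cdot(b\,S\gamma).
\end{equation}
Algebra 2-cells are closed under composition, inversion, and whiskering with pseudomorphisms.

\subsection*{Relative pseudomonads}
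The following notion is that of~\cite[Definition~3.1]{FGHW}.

\begin{definition}\label{def:rel}
Let $J \co \bC \to \bD$ be a pseudofunctor between bicategories. A \emph{relative pseudomonad} $T$ over $J$ has objects $TX$, morphisms $i_X \co JX \to TX$ and functors $(-)^* \co \bD[JX,TY] \to \bD[TX,TY]$, for $X,Y \in \bC$, together with invertible 2-cells
\[
\mu_{g,f} \co (g^*f)^* \to g^*f^*, \qquad \eta_f \co f \to f^*i_X, \qquad \theta_X \co i_X^* \to 1_{TX},
\]
natural in $f$ and $g$, which satisfy the associativity and unit axioms
\begin{align}
\alpha\cdot(\mu_{h,g}\,f^*)\cdot\mu_{h^*g,f} &= (h^*\mu_{g,f})\cdot\mu_{h,g^*f}\cdot\bigl(\alpha\cdot(\mu_{h,g}\,f)\bigr)^*, \label{eq:A}\\
(f^*\theta)\cdot\mu_{f,i}\cdot(\eta_f)^* &= \rho_{f^*}. \label{eq:U}
\end{align}
When $J$ is the identity of a bicategory $\bK$, we call $T$ a \emph{no-iteration pseudomonad} on $\bK$.
\end{definition}

The unqualified term \emph{pseudomonad} has its usual meaning: a pseudofunctor with pseudonatural unit and multiplication, and three invertible modifications satisfying two coherence axioms~\cite{Marmolejo}. By its \emph{structure 2-cells} we mean the pseudofunctoriality and pseudonaturality 2-cells and the components of the modifications.

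\section{Kleisli bicategories and no-iteration pseudomonads}
\label{sec:kleisli}

Let $T$ be a relative pseudomonad over $J \co \bC \to \bD$, and suppress the constraints of $\bD$. The \emph{Kleisli bicategory} $\Kl(T)$ has the objects of $\bC$, hom-categories $\bD[JX,TY]$ and identities $i_X$. Its composition, on morphisms and 2-cells alike, and its constraints are
\begin{equation}\label{eq:kl}
g\circ f = g^*f, \qquad \alpha_{h,g,f} = \mu_{h,g}\,f, \qquad \lambda_f = \theta f, \qquad \rho_f = \eta_f .
\end{equation}
The proof of the next lemma follows Lack and Street~\cite[\S5]{LS}.

\begin{lemma}\label{lem:kl}
$\Kl(T)$ is a bicategory. Moreover,
\[
\textup{(a)}\ \ (\mu_{g,f}\,i)\cdot\eta_{g^*f} = g^*\eta_f, \qquad
\textup{(b)}\ \ (\theta\,i)\cdot\eta_i = 1_i,
\]
and, if $J$ is an identity, \textup{(c)} $(\theta f^*)\cdot\mu_{i,f} = (\theta f)^*$.
\end{lemma}

\begin{proof}
The pentagon and the triangle are~\eqref{eq:A} and~\eqref{eq:U} whiskered on the right with a morphism. By coherence, $\Kl(T)$ therefore satisfies
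\[
\alpha_{g,f,i}\cdot\rho_{g\circ f} = g\circ\rho_f, \qquad \lambda_i\cdot\rho_i = 1, \qquad \lambda_{f\circ h}\cdot\alpha_{i,f,h} = \lambda_f\circ h .
\]
The first two equations are (a) and (b). The third is (c) whiskered with $h$, and if $J$ is an identity we may take $h = 1_{TX}$.
\end{proof}

The next result is due to Marmolejo and Wood~\cite[Theorem~3.6]{MW13}, who work on a 2-category and take (a)--(c) as further axioms.

\begin{proposition}\label{prop:noit}
A no-iteration pseudomonad $T$ on a bicategory $\bK$ determines a pseudomonad on~$\bK$, with $Tf = (if)^*$, unit $i$ and multiplication $n_X = (1_{TX})^*$.
\end{proposition}

\begin{proof}
Define \emph{words} inductively as composable strings of letters. A letter is a morphism of $\bK$ regarded as an atom, a symbol $i_X$, or an expression $w^*$, where $w$ is a word from $X$ to $TY$ and the star remembers $X$ and $Y$. Empty words are written $1$. Suppressing the constraints of $\bK$, each word denotes a morphism. A \emph{step} applies one of the rules
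\[
v^*w^* \step (v^*w)^*, \qquad w^*i \step w, \qquad i^* \step 1,
\]
typed as in Definition~\ref{def:rel}, anywhere in a word, possibly under stars. It denotes $\mu^{-1}$, $\eta^{-1}$ or $\theta$, whiskered and starred accordingly. We claim that \emph{any two zigzags of steps with the same endpoints denote the same 2-cell}.

Every sequence of steps is finite. Indeed, the last two rules lower the number of symbols (atoms, $i$'s and stars). The first preserves this number and raises the sum of the depths of the symbols under stars, which is bounded in terms of it.

Any two steps out of a word can be completed by further steps to a commutative diagram. If they act on disjoint parts, use interchange. If one acts inside an argument $v$ or $w$ of the other, use naturality of $\mu$ or $\eta$. Otherwise they coincide or overlap in one of five ways, and the diagram is the equation written underneath:
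\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
u^*v^*w^* & v^*i^* & v^*w^*i & i^*i & i^*w^* \\[2pt]
\text{\eqref{eq:A}} & \text{\eqref{eq:U}} & \text{(a)} & \text{(b)} & \text{(c)}.
\end{array}
\]
By well-founded induction, all maximal sequences of steps out of $w$ thus end at the same word and denote the same 2-cell $\nu_w$. Every zigzag from $w$ to $w'$ then denotes $\nu_{w'}^{-1}\cdot\nu_w$, which proves the claim.

Define the structure 2-cells by the following zigzags, where each arrow is a sequence of steps:
\begin{gather*}
Tg\,Tf \to T(gf), \qquad T1 \to 1, \qquad Tf\,i \to i\,f, \qquad n\,T^2f \to ((if)^*)^* \leftarrow Tf\,n, \\
n\,Tn \to (1^*)^* \leftarrow n\,n, \qquad n\,i \to 1, \qquad n\,Ti \to 1 .
\end{gather*}
They are natural in $f$ and $g$ because $\mu$ and $\eta$ are, and they remain zigzags when words are substituted for $f$ and $g$. Each remaining axiom for the pseudofunctor, the two transformations, the three modifications and the pseudomonad equates two zigzags with the same endpoints, and so holds by the claim.
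\end{proof}

\section{Liftings and extensions}
\label{sec:liftings}

We work in the setting of~\cite[\S6]{FGHW}. Thus $J \co \bC \to \bD$ is a pseudofunctor between 2-categories, $T$ is a relative pseudomonad over $J$, and $S$ is a 2-monad on $\bD$ which restricts along $J$ to a 2-monad on $\bC$, so that $JS = SJ$, $Jm = mJ$ and $Je = eJ$. In particular, $J$ carries the free algebra on $X$ to the free algebra on $JX$. From now on we write $X$ for $JX$.

\begin{definition}\label{def:lifting}
A \emph{lifting of $T$ to pseudoalgebras} assigns, for strict algebras $A$ and $B$ in $\bC$, a pseudoalgebra structure to $TA$, a pseudomorphism structure to $i_A$, and a pseudomorphism structure to $p^*$ for every pseudomorphism $p \co A \to TB$. It is required that $(-)^*$ preserve algebra 2-cells, and that $\mu_{q,p}$, $\eta_p$ and $\theta_A$ be algebra 2-cells for pseudomorphisms $p$ and $q$. It is a \emph{lifting to strict algebras} if every $TA$ is strict.
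\end{definition}

Preservation of algebra 2-cells is not displayed in~\cite[Definitions~6.1 and~6.2]{FGHW}, but it is part of the notion used there: a lifting is taken to be a relative pseudomonad on algebras, so that $(-)^*$ is a functor between categories of pseudomorphisms.

Let $f \co X \to A$ be a morphism of $\bD$ into a pseudoalgebra and let $p \co A \to B$ be a pseudomorphism. Put
\[
f^\sh = a\,Sf \co SX \to A, \qquad\qquad \kappa_{p,f} = \bar p\,Sf \co (pf)^\sh \to p\,f^\sh .
\]
As the composite of the strict morphism $Sf$ with $(a,\bar a)$, the morphism $f^\sh$ is a pseudomorphism, with structure 2-cell $\bar a\,S^2f$. Likewise, every 2-cell $\phi \co f \to f'$ gives an algebra 2-cell $\phi^\sh = a\,S\phi$. For $e \co X \to SX$ we have $e^\sh = 1$, and $\kappa_{p,f}$ is invertible and natural in $f$.

\begin{lemma}\label{lem:kappa}
\leavevmode
\begin{enumerate}
\item[(i)] $\kappa_{p,f}$ is an algebra 2-cell.
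\item[(ii)] $(\gamma f^\sh)\cdot\kappa_{p,f} = \kappa_{q,f}\cdot(\gamma f)^\sh$ for every algebra 2-cell $\gamma \co p \to q$.
\item[(iii)] $\kappa_{qp,f} = (q\,\kappa_{p,f})\cdot\kappa_{q,pf}$ for composable pseudomorphisms $p$ and $q$.
\item[(iv)] $\kappa_{f^\sh,e}\cdot(\tilde a f)^\sh = 1_{f^\sh}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:M1} says that $\bar p \co b\,Sp \to p\,a$ is an algebra 2-cell. The four assertions are this fact, \eqref{eq:cell}, \eqref{eq:comp} and~\eqref{eq:P}, each whiskered with $Sf$. For (iv), note that $S^2f\,Se = Se\,Sf$.
\end{proof}

\begin{theorem}[{\cite[Theorem~6.3]{FGHW}}]\label{thm:main}
If $T$ lifts to the strict algebras or to the pseudoalgebras for $S$, then $S$ extends to a pseudomonad $\tilde S$ on $\Kl(T)$.
\end{theorem}

\begin{proof}
The first case is an instance of the second. A morphism $X \to SY$ of $\Kl(T)$ is a morphism $f \co X \to TSY$ of $\bD$, and the lifting makes $TSY$ a pseudoalgebra. So we have pseudomorphisms
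\[
f^\sh \co SX \to TSY, \qquad f^\dg := (f^\sh)^* \co TSX \to TSY .
\]
The first is a morphism $SX \to SY$ of $\Kl(T)$, and $f^\sh\circ k = f^\dg k$. We define a no-iteration pseudomonad on $\Kl(T)$ with objects $\tilde SX = SX$, unit $\tilde e_X = i_{SX}\,e_X$, operator $(-)^\sh$, and 2-cells
\[
\tilde\mu_{g,f} = \kappa_{g^\dg,f}, \qquad
\tilde\eta_f = (\eta_{f^\sh}\,e)\cdot(\tilde a f), \qquad
\tilde\theta_X = \kappa_{i,e} .
\]
These are invertible and natural in $f$. Naturality in $g$ is Lemma~\ref{lem:kappa}(ii), since $(\phi^\sh)^*$ is an algebra 2-cell for every $\phi \co g \to g'$.

\emph{Associativity.} By Lemma~\ref{lem:kappa}(i) and Definition~\ref{def:lifting},
\[
\gamma = \mu_{h^\sh,g^\sh}\cdot(\tilde\mu_{h,g})^* \co (h^\dg g)^\dg \to h^\dg g^\dg
\]
is an algebra 2-cell. By~\eqref{eq:kl} we have $\alpha\cdot(\tilde\mu_{h,g}\circ k) = \gamma k$ for every $k$. Hence axiom~\eqref{eq:A} in $\Kl(T)$ is the diagram
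\[
\xymatrix@C=1.7cm{
((h^\dg g)^\dg f)^\sh \ar[rr]^-{\kappa_{(h^\dg g)^\dg,f}} \ar[d]_{(\gamma f)^\sh} & & (h^\dg g)^\dg f^\sh \ar[d]^{\gamma f^\sh} \\
(h^\dg g^\dg f)^\sh \ar[r]_-{\kappa_{h^\dg,g^\dg f}} & h^\dg (g^\dg f)^\sh \ar[r]_-{h^\dg\kappa_{g^\dg,f}} & h^\dg g^\dg f^\sh .
}
\]
The bottom row is $\kappa_{h^\dg g^\dg,f}$ by Lemma~\ref{lem:kappa}(iii), so the diagram is Lemma~\ref{lem:kappa}(ii) for $\gamma$.

\emph{Unit.} The constraint $\rho_{f^\sh}$ of $\Kl(T)$ is the algebra 2-cell $\eta = \eta_{f^\sh} \co f^\sh \to f^\dg i$. By parts (iii), (ii) and (iv) of Lemma~\ref{lem:kappa} in turn, the left-hand side of~\eqref{eq:U} is
\begin{align*}
(f^\dg\kappa_{i,e})\cdot\kappa_{f^\dg,ie}\cdot(\eta e)^\sh\cdot(\tilde af)^\sh
&= \kappa_{f^\dg i,e}\cdot(\eta e)^\sh\cdot(\tilde af)^\sh \\
&= \eta\cdot\kappa_{f^\sh,e}\cdot(\tilde af)^\sh = \eta .
\end{align*}

By Proposition~\ref{prop:noit}, we have a pseudomonad $\tilde S$ on $\Kl(T)$. By construction it has the objects and the unit of $S$. Proposition~\ref{prop:extension} below shows that the rest of its structure also restricts to that of $S$.
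\end{proof}

\begin{remark}
The proof uses the lifting only at free algebras, and it does not use the hypothesis that $\theta$ is an algebra 2-cell.
\end{remark}

The term \emph{extension} is not defined in~\cite{FGHW}, so we establish it in a strong form. Let $\bD_J$ be the 2-category with the objects of $\bC$ and hom-categories $\bD[JX,JY]$. The 2-monad $S$ restricts to $\bD_J$. There is an identity-on-objects pseudofunctor $F \co \bD_J \to \Kl(T)$ with $Fu = iu$, which preserves identities strictly and has compositors
\[
\psi_{v,u} = \eta_{iv}^{-1}\,u \co Fv\circ Fu \to F(vu).
\]
Its three axioms follow from naturality of $\eta$, the definition of $\rho$, and Lemma~\ref{lem:kl}(a),(b). The canonical pseudofunctor $\bC \to \Kl(T)$ is $F$ preceded by $J \co \bC \to \bD_J$, which commutes with $S$, $m$ and $e$. It is therefore enough to show that $\tilde S$ extends $S$ along $F$. Write $\tilde m$ for the multiplication of $\tilde S$.

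\begin{proposition}\label{prop:extension}
We have $\tilde e_X = Fe_X$, and there are invertible 2-cells $\tilde m_X \to Fm_X$ and $\tilde S(Fu) \to F(Su)$, the latter natural in $u$. When these and $\psi$ are used to identify domains and codomains, all structure 2-cells of $\tilde S$ at morphisms of the form $Fu$ become identities.
\end{proposition}

\begin{proof}
For $u \co X \to SY$ we have $u^\sh = m\,Su$, and we put $\chi_u = \kappa_{i,u} \co (Fu)^\sh \to F(u^\sh)$. We claim that, for $v \co Y \to SZ$,
\begin{equation}\label{eq:ext}
\begin{gathered}
\tilde\theta = \chi_e, \qquad \psi\cdot(\chi_u\circ Fe)\cdot\tilde\eta_{Fu} = 1, \\
\psi\cdot(\chi_v\circ\chi_u)\cdot\tilde\mu_{Fv,Fu} = \chi_{v^\sh u}\cdot\bigl(\psi\cdot(\chi_v\circ Fu)\bigr)^\sh .
\end{gathered}
\end{equation}
The first equation is the definition of $\tilde\theta$. For the others, consider the algebra 2-cell
\[
\delta_v = \chi_v\cdot\eta_{(iv)^\sh}^{-1} \co (iv)^\dg\,i \to i\,v^\sh .
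\]
Naturality of $\eta$ gives $\psi\cdot(\chi_v\circ Fk) = \delta_v k$ for every $k$. So the left-hand side of the second equation is $(\chi_u e)\cdot(\tilde a\,i\,u)$, which is an identity by~\eqref{eq:M2} for $i$. By Lemma~\ref{lem:kappa}(iii) and (ii), the left-hand side of the third is
\[
(\delta_v u^\sh)\cdot\kappa_{(iv)^\dg i,u} = \kappa_{iv^\sh,u}\cdot(\delta_v u)^\sh .
\]
Since $v^\sh$ is a strict morphism, $\kappa_{iv^\sh,u} = \chi_{v^\sh u}$, and the claim follows.

Now let $w$ be a word, as in the proof of Proposition~\ref{prop:noit}, whose atoms are morphisms of $\bD_J$. Reading $i$ as $e$ and the star as $\sh$, it denotes a morphism $|w|$ of $\bD_J$. Applying $F$ to the atoms and to $e$, it also denotes a morphism $\|w\|$ of $\Kl(T)$. By induction on $w$, the 2-cells $\psi$ and $\chi$ give an invertible 2-cell $c_w \co \|w\| \to F|w|$. A step leaves $|w|$ unchanged, and by~\eqref{eq:ext} and naturality the 2-cell that it denotes commutes with $c$. The same is then true of every zigzag, and hence of every structure 2-cell of $\tilde S$ at morphisms $Fu$. The 2-cells in the statement are $c_w$ for $w = 1^*$ and $w = (iu)^*$.
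\end{proof}

\section{Substitution}
\label{sec:substitution}

We end with the example that motivates the theorem.

\begin{example}
Let $T = P$ be the presheaf construction, relative to the inclusion of small categories into locally small ones, so that $\Kl(P)$ is the bicategory of profunctors. Let $S$ be the 2-monad for symmetric strict monoidal categories. Day convolution $\otimes$ and its universal property~\cite{Day,IK} lift $P$ to pseudoalgebras for $S$; see~\cite[\S7]{FGHW}. For $f \co X \to PSY$ and $g \co Y \to PSZ$, our formulas read
\[
f^\sh(x_1,\dots,x_n) = fx_1\otimes\dots\otimes fx_n, \qquad
(g^\sh\circ f)(x) = \int^{\bar y\in SY} f(x)(\bar y)\times g^\sh(\bar y).
\]
The second is the substitution product of generalized species. The component of $\tilde\mu_{g,f}$ at $(x_1,\dots,x_n)$ is the monoidal constraint
\[
g^\dg(fx_1)\otimes\dots\otimes g^\dg(fx_n) \to g^\dg(fx_1\otimes\dots\otimes fx_n),
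\]
and the associativity axiom says that $\gamma \co (h^\dg g)^\dg \to h^\dg g^\dg$ respects these constraints, that is, that it is a monoidal transformation.
\end{example}

\end{document}
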